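\documentclass[leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\dimerpart}{\text{\rm \DJ}}
\newcommand{\weight}{\mathrm{w}}
\newcommand{\twist}[1]{\overleftarrow{#1}}
\newcommand{\coeff}[1]{\mathbf{#1}}
\newcommand{\sign}{\mathrm{sign}}

\begin{document}

\title{A short proof of the dimer formula for twisted Pl\"{u}cker coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marsh and Scott showed that the twist of a Pl\"{u}cker coordinate on the
Grassmannian is a scaled dimer partition function on the bipartite graph dual to
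any Postnikov diagram. We give a short proof which takes place inside the given
diagram. Each black vertex carries a cross product, and the columns of the twist
are, up to sign, the cross products on the boundary. At each white vertex the
short Pl\"{u}cker relation gives a linear relation among these vectors whose
coefficients are the edge weights. The Lindstr\"{o}m--Gessel--Viennot lemma then
yields the formula.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $1\leq k<n$, and write $\Gr_{k,n}$ for the Grassmannian of
$k$-planes in $\mathbb{C}^n$. Each $k$-subset $I$ of $\{1,\ldots,n\}$ gives a
Pl\"{u}cker coordinate $[I]$. In a Postnikov diagram $P$~\cite{postnikov}, every
alternating face $F$ has a $k$-subset $I_F$ as its label. Scott~\cite{scott}
showed that the coordinates $[I_F]$, one for each internal face, form a cluster
$\mathbf{x}_P$ for a cluster structure on $\mathbb{C}[\Gr_{k,n}]$. The boundary
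faces supply the coefficients.

Marsh and Scott~\cite{marshscott} defined a twist map on $\Gr_{k,n}$ and found
the Laurent expansion of each twisted Pl\"{u}cker coordinate $\twist{[I]}$ in
each of these clusters. Their answer uses the bipartite graph $G_P$ dual to $P$,
whose edges $e$ have weights $\weight_e$ which are monomials in the $[I_F]$. Let
$G_P(I)$ be the result of deleting the boundary vertices indexed by $I$. A
\emph{dimer configuration} of $G_P(I)$ is a set $\delta$ of its edges covering
each of its vertices once, and the \emph{dimer partition function} is the sum
over these configurations:
$$\dimerpart_{G_P(I)}=\sum_{\delta}\weight_{\delta},\qquad
\weight_{\delta}=\prod_{e\in\delta}\weight_e.$$
The purpose of this note is to give a short proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{marshscott}}] \label{t:main}
For every Postnikov diagram $P$ for $\Gr_{k,n}$ and every $k$-subset $I$ of
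$\{1,\ldots,n\}$,
$$\twist{[I]}=\frac{\dimerpart_{G_P(I)}}{\prod_{x\in\mathbf{x}_P}x}.$$
\end{theorem}

A column of the twist is a cross product of $k-1$ consecutive columns of a
matrix. The idea is to attach a cross product of $k-1$ columns to \emph{every}
black vertex of $G_P$. These vectors satisfy a linear recurrence whose
coefficients are the weights $\weight_e$. Solving it writes the columns of the
twist as sums over paths, and hence its minors as sums over dimer
configurations. Beyond linear algebra and elementary plane topology, we quote
only the short Pl\"{u}cker relation and the Lindstr\"{o}m--Gessel--Viennot lemma.

The proof in~\cite{marshscott} computes certain twists with Turnbull's identity
and compares them, case by case, with dimer configurations on a hexagonal graph.
It reaches the general case through invariance under quadrilateral moves,
Postnikov's theorem that these moves connect all diagrams, and Kuo condensation.
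Muller and Speyer~\cite{mullerspeyer} prove a more general theorem, which inverts
the boundary measurement map of any positroid variety, using bridge
decompositions and the geometry of these varieties. This gives a second proof of
Theorem~\ref{t:main}; see~\cite[Remark 7.11]{mullerspeyer}, and~\cite[\S3]{EMW}
for the change of conventions. The partition function is also a cluster
character~\cite{CKP}. The proof below needs none of these tools. It never compares
two diagrams, and the only twisted minor that it evaluates directly is a
triangular determinant.

Several of our ingredients are known, although we prove them here. The closest
earlier work is that of Affolter, Glick, Pylyavskyy and Ramassamy~\cite{AGPR}.
They put vectors at the vertices of one colour and linear relations at the
others, relate this to boundary measurement, and, drawing on parts
of~\cite{mullerspeyer}, recover the internal vectors up to scale by intersecting
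subspaces attached to strands; compare also~\cite{fock,EPSTW}. Our cross products
form such a configuration, with the scales made explicit. The dimer configuration
$M$ of Section~\ref{s:dimer} is an upstream matching of Muller and Speyer, and
Proposition~\ref{p:count}, with the use of wedges to prove it, comes
from~\cite[\S5]{mullerspeyer}. The ordering of the strands around a vertex is the
resonance property of Kodama and Williams~\cite[Theorem 10.5]{KW}. Acyclic
orientations, the sign rule for disjoint paths and the passage from paths to
matchings go back to~\cite{postnikov,PSW,talaska}, and sums of face labels are used
as height functions in~\cite{AM}. What we add is the explicit
relation~\eqref{e:recurrence} and the direct deduction of the theorem from it.

In Section~\ref{s:twist} we recall the twist and prove two identities for cross
products. Section~\ref{s:diagrams} fixes the conventions for diagrams. In
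Section~\ref{s:dimer} we construct $M$ and the recurrence.
Theorem~\ref{t:main} is proved in Section~\ref{s:proof} and illustrated in
Section~\ref{s:example}.

\section{The twist} \label{s:twist}

Let $p$ be a $k\times n$ matrix of indeterminates, with columns
$p_1,\ldots,p_n$, so that $[I]$ is the minor of $p$ on the columns $I$, taken in
increasing order. For a $(k-1)$-subset $K=\{j_1<\cdots<j_{k-1}\}$, the cross
product $v_K$ is the vector such that
$$\langle v_K,x\rangle=\det(p_{j_1},\ldots,p_{j_{k-1}},x)$$
for all vectors $x$, where $\langle\ ,\ \rangle$ is the standard bilinear form.
Indices are always reduced modulo $n$ into $\{1,\ldots,n\}$. We put
$$\coeff{i}=\{i-k+1,\ldots,i\},\qquad K_i=\coeff{i}\setminus\{i\},\qquad
\eta_i=\begin{cases}(-1)^{k-i}, & i\leq k;\\ 1, & i>k.\end{cases}$$
In particular, $\coeff{k}=\{1,\ldots,k\}$.

\begin{defn}[{\cite[Definition 2.1 and the formula after it]{marshscott}}]
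The \emph{twist} $\twist{p}$ is the $k\times n$ matrix with $i$th column
$\eta_iv_{K_i}$. Its minor on the columns $I$ is denoted $\twist{[I]}$.
\end{defn}

\begin{lemma} \label{l:triangular}
We have $\twist{[\coeff{k}]}=\prod_{i=1}^{k-1}[\coeff{i}]$.
\end{lemma}

\begin{proof}
The matrix $\big(\langle\eta_iv_{K_i},p_j\rangle\big)_{1\leq i,j\leq k}$ has
determinant $\twist{[\coeff{k}]}\,[\coeff{k}]$. Its entries with $j<i$ vanish,
because then $j\in K_i$. Its $i$th diagonal entry is $[\coeff{i}]$, because
exactly $k-i$ elements of $K_i$ exceed $i$. Now cancel $[\coeff{k}]$.
\end{proof}

\begin{lemma} \label{l:telescope}
Let $L$ be a $(k+1)$-subset of $\{1,\ldots,n\}$. For $a<b$ in $L$, put
$$u(a,b)=\frac{v_{L\setminus\{a,b\}}}{[L\setminus a]\,[L\setminus b]}.$$
If $a_1<\cdots<a_d$ lie in $L$ and $d\geq 2$, then
$u(a_1,a_d)=\sum_{j=1}^{d-1}u(a_j,a_{j+1})$.
\end{lemma}

\begin{proof}
Let $a<b<c$ lie in $L$, and let $J=L\setminus\{a,b,c\}$. Append an arbitrary
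vector to $p$ as column $z=n+1$. Writing $Jab$ for $J\cup\{a,b\}$, and so on, the
short Pl\"{u}cker relation
$$[Jac][Jbz]=[Jab][Jcz]+[Jbc][Jaz]$$
says that $[Jac]v_{Jb}=[Jab]v_{Jc}+[Jbc]v_{Ja}$. Dividing by $[Jab][Jac][Jbc]$
gives $u(a,c)=u(a,b)+u(b,c)$, and the lemma follows by induction on $d$.
\end{proof}

\section{Postnikov diagrams} \label{s:diagrams}

This section recalls the definitions we need from~\cite[\S\S6--7]{marshscott}.

\begin{defn} \label{d:diagram}
Mark points $1',1,\ldots,n',n$ clockwise on the boundary of a disk. A
\emph{Postnikov diagram} for $\Gr_{k,n}$ is a family of $n$ directed curves in the
disk, called strands, with strand $i$ running from $i$ to $(i+k)'$, such that:
\begin{enumerate}[(a)]
\item each strand is simple, and strands meet only in finitely many transversal
double crossings;
\item each strand is crossed alternately from the left and from the right, first
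from the left and last from the right;
\item two strands never pass through two common crossings in the same order
(there is no unoriented lens).
\end{enumerate}
\end{defn}

We fix such a diagram $P$, and for convenience we shrink each boundary arc from
$i'$ to $i$ to the point $i$. Strands $i$ and $i+1$ then meet, since their
endpoints interlace or they share an endpoint. So the union of the strands is
connected, and the \emph{regions} into which it cuts the disk are themselves
disks.

The crossings cut the strands into \emph{segments}, and the segments bounding a
region are its \emph{sides}. By (b), the sides of a region all run clockwise, all
run anticlockwise, or alternate. We call the region \emph{black}, \emph{white} or a
\emph{face}, respectively. Each segment has either a black region on its right or
a white region on its left, with a face on the other side, and we call it black
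or white accordingly. Along a strand the colours alternate, beginning and ending
with black.

Every crossing $e$ therefore looks like Figure~\ref{f:crossing}. We write $a(e)$
for the strand which arrives along a white segment and $b(e)$ for the strand which
arrives along a black one. The face between these two segments is the
\emph{incoming face} at $e$.

\begin{figure}[ht]
\begin{tikzpicture}[>=stealth]
\draw[->] (-1.4,1.4) node[above left] {$a=a(e)$} -- (1.4,-1.4);
\draw[->] (-1.4,-1.4) node[below left] {$b=b(e)$} -- (1.4,1.4);
\draw[very thick] (0,-1) -- (0,1);
\filldraw[fill=white] (0,1) circle (3pt);
\filldraw (0,-1) circle (3pt);
\node at (0,1.45) {$K\cup\{a,b\}$};
\node at (0,-1.45) {$K$};
\node at (-1.8,0.2) {$K\cup\{b\}$};
\node at (-1.8,-0.25) {\small (incoming)};
\node at (1.8,0) {$K\cup\{a\}$};
\node at (0.18,0.55) {$e$};
\end{tikzpicture}
\caption{A crossing, the edge through it, and the labels of the four regions.}
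\label{f:crossing}
\end{figure}

Let $F_i$ be the face along the boundary arc from $i$ to $i+1$; all other faces
are \emph{internal}. Three regions meet at the point $i$, namely $F_{i-1}$, a black
region $B_i$, and $F_i$. If a face $F$ has $m_F$ white sides, then there are $2m_F$
crossings on its boundary. It is the incoming face at the $m_F$ crossings where its
white sides end.

Give each region $R$ the label $I_R$ consisting of the strands which have $R$ on
their left. The endpoints of the strands show that $I_{F_i}=\coeff{i}$ and
$I_{B_i}=K_i$. So the $F_i$ are distinct, and so are the $B_i$ if $k\geq2$.
(Coincidences among the $B_i$ when $k=1$ will not matter.) Stepping over a strand
from right to left adds that strand to the label. It follows that black regions,
faces and white regions have labels of size $k-1$, $k$ and $k+1$, respectively.

\begin{defn}
The graph $G_P$ has a vertex in each black or white region, and an edge through
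each crossing as in Figure~\ref{f:crossing}. The graph $G_P(I)$ is obtained by
deleting the vertices $B_i$ with $i\in I$. The weight $\weight_e$ of an edge $e$ is
the product of the $[I_F]$ over the faces $F$ which are adjacent to the white end
of $e$ but do not border $e$.
\end{defn}

We use the same names for vertices and their regions, and for edges and their
crossings. If we join each vertex $B_i$ to the point $i$ by an auxiliary arc, then
$G_P$ and these arcs cut the disk into one piece for each face.

\section{A distinguished dimer configuration} \label{s:dimer}

In this section we study the set of edges
$$M=\{e\,:\,b(e)>a(e)\}.$$
All that we need to know about it follows from one count.

\begin{prop} \label{p:count}
The set $M$ is a dimer configuration of $G_P(\coeff{k})$. The number of edges of
$M$ bordering a face $F$ is $m_F-1$ if $F$ is internal or one of
$F_1,\ldots,F_{k-1}$, and is $m_F$ otherwise.
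\end{prop}

\begin{proof}
By a \emph{node} we mean a crossing or one of the points $1,\ldots,n$. For the
point $j$ we put $b(j)=j-k$ and $a(j)=j$, and regard $F_{j-1}$ as the incoming
face. Call a node $e$ \emph{marked} if $b(e)>a(e)$. The marked nodes are the
elements of $M$ and the points $1,\ldots,k$.

Let $T_s(e)$ be the part of strand $s$ from its start to the node $e$. The path
$$\gamma_e=T_{b(e)}(e)-T_{a(e)}(e)$$
follows strand $b(e)$ to $e$ and returns to the boundary backwards along strand
$a(e)$. It is a simple arc, by Definition~\ref{d:diagram}(a) and (c). Let $U_e$ be
the part of the disk on its left. It has two properties.
\begin{enumerate}[(i)]
\item Of the regions meeting at $e$, only the incoming face lies in $U_e$.
\item The face $F_n$ lies in $U_e$ if and only if $e$ is marked, because $U_e$ meets
the boundary in the clockwise arc from $b(e)$ to $a(e)$.
\end{enumerate}

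Fix a region $R$. Let $C$ be the set of nodes on its boundary, leaving out the point
$i$ if $R=F_i$. As formal sums of directed segments,
\begin{equation} \label{e:chain}
\sum_{e\in C}\gamma_e=\sum(\text{black sides of }R)-\sum(\text{white sides of }R).
\end{equation}
Indeed, a side running along strand $s$ from $e$ to $e'$ equals $T_s(e')-T_s(e)$.
We have $s=a(e)=b(e')$ if it is black, and $s=b(e)=a(e')$ if it is white. Collecting
the terms at each node, and using $T_j(j)=0$, gives~\eqref{e:chain}.

For a region $X$, let $N(X)$ be the number of $e\in C$ with $X\subseteq U_e$. When we
step over a segment from right to left, $N$ changes by the coefficient of that
segment in~\eqref{e:chain}. The right hand side of~\eqref{e:chain} runs once along
each side of $R$, with $R$ on its left if $R$ is a face and on its right otherwise.
Hence $N$ takes the same value on all regions $X\neq R$, namely $N(R)-1$ if $R$ is a
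face and $N(R)+1$ otherwise. We can read off $N(R)$ from (i), and by (ii) the number
of marked nodes in $C$ is $N(F_n)$.

If $R$ is black or white, then $N(R)=0$, so $C$ has exactly one marked node. This
node is a boundary point if $R$ is one of $B_1,\ldots,B_k$, and an edge of $M$
otherwise. This proves the first assertion.

If $R$ is an internal face, then $N(R)=m_R$, so $C$ has $m_R-1$ marked nodes. If
$R=F_i$, then $N(R)=m_R+1$, so $C$ has $m_R$ marked nodes for $i<n$ and $m_R+1$ for
$i=n$. The only node in $C$ which is not a crossing is the point $i+1$, and it is
marked exactly when $i\leq k-1$ or $i=n$. This proves the second assertion.
\end{proof}

For a black vertex $B$ we write $v(B)=v_{I_B}$, and for an edge $e$ we write $B(e)$
for its black end.

\begin{corollary} \label{c:relation}
Let $W$ be a white vertex, and let $e_0$ be its edge in $M$. Then, summing over the
other edges $e$ at $W$,
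\begin{equation} \label{e:recurrence}
\weight_{e_0}\,v(B(e_0))=\sum_{e\neq e_0}\weight_e\,v(B(e)).
\end{equation}
Furthermore,
\begin{equation} \label{e:weightM}
\weight_M=\twist{[\coeff{k}]}\prod_{x\in\mathbf{x}_P}x.
\end{equation}
\end{corollary}

\begin{proof}
Going clockwise around the region $W$, we pass from strand $b(e)$ to strand $a(e)$ at
each crossing $e$. The strand number therefore drops only at $e_0$. So the sides of
$W$ lie on strands $a_1<\cdots<a_d$, the edge $e_0$ is the crossing of $a_d$ and
$a_1$, and the other edges are the crossings of $a_j$ and $a_{j+1}$.

Put $L=I_W$. The faces adjacent to $W$ have the distinct labels $L\setminus a_j$. If
$e$ is the crossing of strands $a<b$ at $W$, then the faces bordering $e$ are
labelled $L\setminus a$ and $L\setminus b$, and $B(e)$ is labelled
$L\setminus\{a,b\}$. Thus
$$\weight_e\,v(B(e))=u(a,b)\prod_{j=1}^d[L\setminus a_j],$$
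and~\eqref{e:recurrence} is Lemma~\ref{l:telescope}.

We have also seen that a face $F$ shares at most one side with any white region, so
it is adjacent to $m_F$ white vertices. Each of these contributes a factor $[I_F]$ to
$\weight_M$ unless its edge in $M$ borders $F$. By Proposition~\ref{p:count},
$\weight_M$ is the product of the $[I_F]$ over the internal faces and
$F_1,\ldots,F_{k-1}$. Lemma~\ref{l:triangular} now gives~\eqref{e:weightM}.
\end{proof}

From now on, we direct the edges in $M$ from white to black and all other edges from
black to white.

\begin{lemma} \label{l:acyclic}
The graph $G_P$ has no directed cycle.
\end{lemma}

\begin{proof}
Let the height of a face be the sum of the elements of its label. In
Figure~\ref{f:crossing} the edge points down if $b>a$ and up if $b<a$. In both cases
the face on its right is strictly higher than the face on its left.

Suppose that there is a directed cycle, which we may take to be simple. The faces it
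encloses are internal. If it runs clockwise, let $F$ be a highest such face. Then $F$
is on the right of every edge bordering it: for edges of the cycle because the cycle
is clockwise, and for other edges by maximality. So the $2m_F$ edges around $F$ form a
directed closed walk, and $m_F$ of them lie in $M$. This contradicts
Proposition~\ref{p:count}. For an anticlockwise cycle, use a lowest face.
\end{proof}

\section{Proof of the main result} \label{s:proof}

In this section we solve the recurrence~\eqref{e:recurrence} and take determinants. We
use the Lindstr\"{o}m--Gessel--Viennot lemma in the following form.

\begin{lemma}[\cite{lindstrom,GV}] \label{l:LGV}
Take a finite acyclic directed graph whose edges have values in a commutative ring.
Let the value of a path, or of a family of paths, be the product of the values of its
edges. Let $A(s,t)$ be the sum of the values of the directed paths from $s$ to $t$,
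allowing length zero. Then, for vertices $s_1,\ldots,s_k$ and $t_1,\ldots,t_k$,
$$\det\big(A(s_r,t_c)\big)_{1\leq r,c\leq k}
=\sum_{\mathcal{Q}}\sign(\pi)\,\mathrm{value}(\mathcal{Q}),$$
where $\mathcal{Q}$ runs over the families of $k$ vertex-disjoint directed paths
joining each $s_r$ to $t_{\pi(r)}$, for some permutation $\pi$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Give an edge $e$ of $G_P$ the value $\weight_e^{-1}$ if $e\in M$, and $\weight_e$
otherwise. We claim that, for every black vertex $B$,
\begin{equation} \label{e:paths}
v(B)=\sum_{r=1}^kA(B_r,B)\,v(B_r).
\end{equation}
This holds for $B_1,\ldots,B_k$, since no edge enters these vertices. Any other $B$ is
entered by exactly one edge $e_0\in M$, and all the other edges $e$ at the white end of
$e_0$ point towards that end. Hence
$$\weight_{e_0}\,A(B_r,B)=\sum_{e\neq e_0}\weight_e\,A(B_r,B(e)).$$
This is the same recurrence as~\eqref{e:recurrence}, so~\eqref{e:paths} follows by
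induction along the orientation, which is acyclic by Lemma~\ref{l:acyclic}.

The $i$th column of $\twist{p}$ is $\eta_iv(B_i)$. Taking determinants
in~\eqref{e:paths}, we get
\begin{equation} \label{e:det}
\twist{[I]}=\epsilon\,\twist{[\coeff{k}]}\,
\det\big(A(B_r,B_i)\big)_{r\in\coeff{k},\,i\in I},
\qquad\text{where }\epsilon=\prod_{r\in\coeff{k}\setminus I}(-1)^{k-r}.
\end{equation}
We expand this determinant by Lemma~\ref{l:LGV}. Let $\mathcal{Q}$ be one of the
families which occur, and suppose its path from $B_r$ ends at $B_{j(r)}$. As no edge
enters $B_1,\ldots,B_k$, we have $j(r)=r$ for $r\in I$ and $j(r)>k$ for $r\notin I$.
Let $r<r'\leq k$. If $r\in I$, then $j(r)<j(r')$. If $r\notin I$, then $j(r)>j(r')$:
otherwise $r<r'<j(r)<j(r')$, and the two paths would meet by planarity. So there are
$\sum_{r\in\coeff{k}\setminus I}(k-r)$ inversions, every family has sign $\epsilon$,
and~\eqref{e:det} becomes
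\begin{equation} \label{e:families}
\twist{[I]}=\twist{[\coeff{k}]}\sum_{\mathcal{Q}}\mathrm{value}(\mathcal{Q}).
\end{equation}

It remains to pass from families to dimer configurations. A path of $\mathcal{Q}$ of
positive length uses edges outside and inside $M$ alternately, starting outside and
finishing inside. So the symmetric difference $\delta$ of $M$ and the edge set of
$\mathcal{Q}$ is a dimer configuration of $G_P(I)$, and
$\mathrm{value}(\mathcal{Q})=\weight_{\delta}/\weight_M$.

Conversely, let $\delta$ be a dimer configuration of $G_P(I)$. Its symmetric difference
with $M$ is a disjoint union of alternating, and hence directed, paths and cycles. By
Lemma~\ref{l:acyclic} there are no cycles. The paths start at the $B_r$ with
$r\in\coeff{k}\setminus I$ and end at the $B_i$ with $i\in I\setminus\coeff{k}$. Adding
paths of length zero at the $B_r$ with $r\in\coeff{k}\cap I$ gives a family
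$\mathcal{Q}$. The two constructions are mutually inverse, so~\eqref{e:families}
and~\eqref{e:weightM} give
\[
\twist{[I]}=\frac{\twist{[\coeff{k}]}}{\weight_M}\,\dimerpart_{G_P(I)}
=\frac{\dimerpart_{G_P(I)}}{\prod_{x\in\mathbf{x}_P}x}.\qedhere
\]
\end{proof}

\section{An example} \label{s:example}

We follow the proof for the diagram for $\Gr_{3,6}$ in~\cite[\S10]{marshscott}, whose
internal faces are labelled $125$, $135$, $235$ and $356$. The vertices
$B_1,\ldots,B_6$ are labelled $56,16,12,23,34,45$, and there are two more black
vertices, labelled $15$ and $35$. The five white vertices give the following instances
of~\eqref{e:recurrence}:
\begin{align*}
[126]\,v_{15}&=[125]\,v_{16}+[156]\,v_{12},\\
[156]\,v_{35}&=[135]\,v_{56}+[356]\,v_{15},\\
[125][135]\,v_{23}&=[123][125]\,v_{35}+[123][235]\,v_{15}+[135][235]\,v_{12},\\
[235]\,v_{34}&=[234]\,v_{35}+[345]\,v_{23},\\
[356]\,v_{45}&=[345]\,v_{56}+[456]\,v_{35}.
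\end{align*}
Read in order, they express every vector in terms of $v_{56}$, $v_{16}$ and $v_{12}$.
The product of the coefficients on the left is $\weight_M$. It equals
$\twist{[123]}=[156][126]$ times the product of the cluster, as in~\eqref{e:weightM}.

Take $I=\{2,5,6\}$. The path at $B_2$ has length zero, and the other two paths join
$56$ to $45$ and $12$ to $34$. There are six disjoint pairs, which we list by their
black vertices:
$$\begin{array}{l|l|l}
\text{from }B_1 & \text{from }B_3 & \weight_M\cdot\mathrm{value}(\mathcal{Q})\\ \hline
56,45 & 12,23,34 & [126][135][156][235][345]^2\\
56,45 & 12,15,23,34 & [123][156]^2[235][345]^2\\
56,45 & 12,15,35,34 & [125][135][156][234][345][356]\\
56,45 & 12,15,35,23,34 & [123][125][156][345]^2[356]\\
56,35,45 & 12,23,34 & [126][135]^2[235][345][456]\\
56,35,45 & 12,15,23,34 & [123][135][156][235][345][456]
\end{array}$$
The last column consists of the weights of the six dimer configurations of
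$G_P(\{2,5,6\})$ found in~\cite[\S10]{marshscott}.

\begin{thebibliography}{99}

\bibitem{AGPR}
N.~Affolter, M.~Glick, P.~Pylyavskyy and S.~Ramassamy,
\emph{Vector-relation configurations and plabic graphs}, arXiv:1908.06959.

\bibitem{AM}
N.~Anderson and G.~Musiker,
\emph{Extremal matchings and height functions}, arXiv:2606.11335.

\bibitem{CKP}
\.{I}.~\c{C}anak\c{c}\i, A.~King and M.~Pressland,
\emph{Perfect matching modules, dimer partition functions and cluster characters},
arXiv:2106.15924.

\bibitem{EMW}
M.~Elkin, G.~Musiker and K.~Wright,
\emph{Twists of $\mathrm{Gr}(3,n)$ cluster variables as double and triple dimer
partition functions}, Algebr. Comb. \textbf{7} (2024), 1347--1404.

\bibitem{EPSTW}
C.~Even-Zohar, M.~Parisi, M.~Sherman-Bennett, R.~Tessler and L.~Williams,
\emph{Plabic tangles and cluster promotion maps}, arXiv:2508.02891.

\bibitem{fock}
V.~V.~Fock,
\emph{Inverse spectral problem for GK integrable system}, arXiv:1503.00289.

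\bibitem{GV}
I.~Gessel and G.~Viennot,
\emph{Binomial determinants, paths, and hook length formulae},
Adv. Math. \textbf{58} (1985), 300--321.

\bibitem{KW}
Y.~Kodama and L.~Williams,
\emph{KP solitons and total positivity for the Grassmannian},
Invent. Math. \textbf{198} (2014), 637--699.

\bibitem{lindstrom}
B.~Lindstr\"{o}m,
\emph{On the vector representations of induced matroids},
Bull. London Math. Soc. \textbf{5} (1973), 85--90.

\bibitem{marshscott}
R.~J.~Marsh and J.~S.~Scott,
\emph{Twists of Pl\"{u}cker coordinates as dimer partition functions},
Comm. Math. Phys. \textbf{341} (2016), 821--884; arXiv:1309.6630.

\bibitem{mullerspeyer}
G.~Muller and D.~E.~Speyer,
\emph{The twist for positroid varieties},
Proc. London Math. Soc. \textbf{115} (2017), 1014--1071; arXiv:1606.08383.

\bibitem{postnikov}
A.~Postnikov,
\emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

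\bibitem{PSW}
A.~Postnikov, D.~Speyer and L.~Williams,
\emph{Matching polytopes, toric geometry, and the totally non-negative Grassmannian},
J. Algebraic Combin. \textbf{30} (2009), 173--191.

\bibitem{scott}
J.~S.~Scott,
\emph{Grassmannians and cluster algebras},
Proc. London Math. Soc. \textbf{92} (2006), 345--380.

\bibitem{talaska}
K.~Talaska,
\emph{A formula for Pl\"{u}cker coordinates associated with a planar network},
Int. Math. Res. Not. (2008), rnn081.

\end{thebibliography}

\end{document}
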